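\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}

\title{A short proof of a lower bound for complexity of torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(A)$ be the torus bundle over the circle with non-periodic monodromy $A$, and let $c(A)$ be the translation length of $A$ in the Farey tree. S.~Anisov proved that a smooth spine of $M(A)$ transversal to the fibers has at least $\frac15c(A)+2$ vertices. We give a short proof that every almost simple spine of $M(A)$ has at least $\frac13c(A)+2$ vertices. The proof counts the crosscaps of a single closed surface lying in a spine of a cyclic cover.
\end{abstract}

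\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brief outlook}

Matveev's complexity $c(M)$ measures a 3-manifold by the number of vertices in its most economical spine. For the torus bundle $M(A)$, Anisov \cite{An1} built spines with $\max(6,c(A)+5)$ vertices and conjectured that they are minimal. His main result in the other direction is \cite[Theorem~12]{An1} (see also \cite{An3}): if $A$ is non-periodic, then a $C^1$-smooth simple spine of $M(A)$ transversal to the fibers has at least $\frac15c(A)+2$ vertices. His proof follows a $\theta$-curve inside the graph that a moving fiber cuts on the spine. It needs a list of the ways this graph can change, seven of them at a vertex, and an estimate for each.

Some bounds for unrestricted spines were found later. For the powers of one Anosov matrix, a linear bound comes from the torsion in homology \cite{An2}. Lackenby and Purcell \cite{LP} obtained a bound proportional to $c(A)$ for all Anosov matrices, with an unspecified universal constant, from their work on bundles with fibers of higher genus. Bertolotti and Frigerio \cite{BF} proved linear growth along the powers of a Dehn twist or an Anosov map.

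We prove that
\[
c(M(A))\ge\tfrac13c(A)+2
\]
for every non-periodic $A$. This contains Anisov's theorem and needs neither smoothness nor transversality. Instead of slicing the spine, we slice a closed surface contained in it. The slices are curves, and only one kind of critical point can change their slope. Each such point costs the surface a crosscap, and a surface in a special spine with $n$ vertices has at most $n+1$ crosscaps. Passing to cyclic covers ensures that a suitable surface exists, and also produces the summand~$2$. The proof takes from the literature only the background recalled in \S1.2.

The ingredients have the following origins. The relation between crosscaps and slopes goes back to Bredon and Wood \cite{BW}. Our Lemma~\ref{surface} is an elementary form of the lower bound in the computation of the $\Z_2$-Thurston norm of torus bundles by Du and Wang \cite{DW}. Surfaces dual to mod~2 classes were used to bound complexity by Jaco, Rubinstein and Tillmann \cite{JRT}. The closest argument to ours is the proof by these authors and Spreer \cite{JRST} that monodromy triangulations of once-punctured torus bundles are minimal; it also uses three mod~2 classes and a cyclic cover. The idea of gaining an additive constant by discarding 2-cells in a cyclic cover is sketched at the end of \cite[\S4.1]{An1}.

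In \S2 we bound the genus of a surface in a torus bundle from below, and in \S3 we deduce the theorem. In \S4, which is not needed for that proof, we combine our lemmas with a result of Nakamura to replace $\frac13$ by~$1$.

\subsection{Definitions}

All 3-manifolds are closed, connected and orientable. We write $b(X)=\dim H_1(X;\Z_2)$. For $A\in\SL(2,\Z)$, the manifold $M(A)$ is $T^2\times[0,1]$ with $(x,0)$ glued to $(Ax,1)$. Its projection to the circle is $p$, and its fibers are $F_t=p^{-1}(t)$.

\begin{definition}
A compact 2-polyhedron $P$ is \emph{almost simple} if all its links embed in the complete graph $K_4$. Its \emph{vertices} are the points with link $K_4$. It is \emph{simple} if every link is a circle, a $\theta$-graph or $K_4$. It is \emph{special} if, moreover, its vertices, triple lines and 2-components form a cell decomposition. We call $P\subset M$ a \emph{spine} if $M\setminus P$ is an open ball. The \emph{complexity} $c(M)$ is the least number of vertices of an almost simple spine of $M$.
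\end{definition}

The 1-skeleton $SP$ of a special spine $P$ is a connected 4-valent graph. A special spine with $n$ vertices is dual to a singular triangulation of $M$ with $n$ tetrahedra and one vertex; the 2-cells of $P$ correspond to the edges of the triangulation \cite[Chapter~1]{Ma}.

\begin{theorem}[{\cite[Theorem~2.2.4]{Ma}}]\label{special}
An irreducible manifold $M$ other than $S^3$, $\mathbb RP^3$ and $L_{3,1}$ has a special spine with $c(M)$ vertices.
\end{theorem}

This applies to torus bundles, since they are covered by $\mathbb R^3$.

\begin{definition}
An \emph{admissible hexagon} is a set $\{\pm u,\pm v,\pm(u+v)\}$, where $u,v$ is a basis of $\Z^2$. The graph $\Gamma$ has these hexagons as vertices. Each basis, taken up to order and signs, gives an edge $e(u,v)$ joining $\{\pm u,\pm v,\pm(u+v)\}$ to $\{\pm u,\pm v,\pm(u-v)\}$. With $d$ the distance in $\Gamma$, put $c(A)=\min_W d(W,AW)$.
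\end{definition}

This is the complexity of the monodromy operator in the sense of \cite{An1}. The graph $\Gamma$ is the classical Farey tree, dual to the Farey tessellation.

Vertex stabilizers in $\SL(2,\Z)$ are finite, so a non-periodic $A$ fixes no vertex and no edge of $\Gamma$. Any such automorphism of a tree has an \emph{axis}: an invariant line, which it translates by the minimal displacement $c(A)>0$ \cite[I.6.4, Proposition~24]{Se}. Nearest-point projection to the axis commutes with $A$. Hence, for $k\ge1$ and any vertex $W$,
\begin{equation}\label{axis}
\text{every path from $W$ to $A^kW$ contains $k\,c(A)$ consecutive edges of the axis.}
\end{equation}
In particular, $c(A^k)=k\,c(A)$.

\section{Surfaces in torus bundles}

In this section $B\in\SL(2,\Z)$ is non-periodic and $B\equiv I\pmod 2$.

\subsection{A coloring of $\Gamma$}

Call the three nonzero elements of $\Z_2^2$ \emph{colors}, and give the edge $e(u,v)$ the color $u+v\bmod 2$. The matrix $B$ preserves colors. So the number $c_\lambda(B)$ of edges of color $\lambda$ among $c(B)$ consecutive edges of its axis is well defined, and
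\begin{equation}\label{sum}
\sum_\lambda c_\lambda(B)=c(B).
\end{equation}

A \emph{slope} is a primitive vector of $\Z^2$ up to sign. A \emph{jump} replaces a slope $u-v$ by $u+v$, where $u,v$ is a basis.

\begin{lemma}\label{jumps}
If a slope $s\equiv\lambda\pmod2$ is taken to $Bs$ by $m$ jumps, then $m\ge c_\lambda(B)$.
\end{lemma}

\begin{proof}
Let $x,y$ be a basis with $x\equiv\lambda$. The hexagons containing $x$ are
\[
\{\pm x,\ \pm(y+jx),\ \pm(y+(j+1)x)\},\qquad j\in\Z.
\]
They form a line $\Gamma_x$ with edges $e(x,y+jx)$. None of these edges has color $\lambda$, because $y+jx\not\equiv0$. A jump preserves the residue $\lambda$, and the single edge $e(u,v)$ joins $\Gamma_{u-v}$ to $\Gamma_{u+v}$. So we can walk from a vertex $W\in\Gamma_s$ to $BW\in\Gamma_{Bs}$ using only $m$ edges of color $\lambda$. Now apply \eqref{axis} to $B$.
\end{proof}

\subsection{Curves in the fibers}

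Intersection with a fiber defines a homomorphism
\[
H_2(M(B);\Z_2)\to H_1(T^2;\Z_2)=\Z_2^2.
\]
We call the image of a class, or of a closed surface, its \emph{type}. Every color $\lambda$ is the type of some class. Indeed, take a curve $\gamma\subset T^2$ representing $\lambda$. Since $B\equiv I$, the two ends of the annulus $\gamma\times[0,1]$ together bound a mod~2 chain in $F_0$. Adding this chain to the annulus gives a cycle of type $\lambda$.

\begin{lemma}\label{surface}
If $S\subset M(B)$ is a closed embedded surface of type $\lambda\ne0$, then $b(S)\ge c_\lambda(B)$.
\end{lemma}

\begin{proof}
Isotope $S$ so that it is smooth and $p|_S$ is a Morse function with distinct critical values, none equal to~$0$. For regular $t\in[0,1]$, the level $S\cap F_t$ consists of disjoint circles with total class $\lambda\neq0$. So some of them are essential. The essential ones are parallel, and their common slope $s(t)$ is congruent to $\lambda$. The gluing gives $s(1)=Bs(0)$.

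A minimum or maximum creates or removes a trivial circle, and does not change $s(t)$. At a saddle, the singular component of the level is a wedge $X$ of two circles. The levels just below and just above contain its two smoothings, and are otherwise the same up to isotopy. There are two cases.

\emph{The two circles touch without crossing.} Then a neighborhood of $X$ in the fiber is a pair of pants, and both smoothings are made of curves parallel to its boundary. So the two levels can be made disjoint in $T^2$, and $s(t)$ does not change.

\emph{The two circles cross.} Then their classes $u,v$ form a basis, and the smoothings are single circles of slopes $u-v$ and $u+v$. So $s(t)$ makes a jump. The component of $S\cap p^{-1}[t-\varepsilon,t+\varepsilon]$ containing $X$ has Euler characteristic $-1$ and two boundary circles. It is therefore non-orientable, and contains a one-sided simple closed curve.

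Let $m$ be the number of saddles of the second kind. By Lemma~\ref{jumps}, $m\ge c_\lambda(B)$. The $m$ one-sided curves are disjoint, so their mod~2 intersection matrix in $S$ is the identity. Hence they are independent in $H_1(S;\Z_2)$, and $b(S)\ge m$.
\end{proof}

\section{Lower bound for arbitrary spines}

Our main result is the following.

\begin{theorem}\label{main}
If $A\in\SL(2,\Z)$ is non-periodic, then every almost simple spine of $M(A)$ has at least $\frac13c(A)+2$ vertices.
\end{theorem}

Simple spines are almost simple, so this implies \cite[Theorem~12]{An1}.

\subsection{Surfaces in spines}

\begin{lemma}\label{third}
If $B$ is non-periodic and $B\equiv I\pmod2$, then $c(M(B))\ge\frac13c(B)-1$.
\end{lemma}

\begin{proof}
By \eqref{sum}, some color has $c_\lambda(B)\ge\frac13c(B)$. Let $P$ be a special spine of $M(B)$ with $n=c(M(B))$ vertices. As $P$ is the 2-skeleton of a cell decomposition of $M(B)$, a class of type $\lambda$ is represented by a cellular mod~2 cycle in $P$. Let $S$ be the union of the closed 2-cells of this cycle.

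Along each triple line, $S$ contains none or two of the three sheets. So the link of $S$ at a vertex of $P$ is a union of disjoint circles in $K_4$, that is, it is empty or one circle. Thus $S$ is a closed surface of type $\lambda$.

The 1-skeleton of $S$ is a subgraph of the connected graph $SP$, which has $n$ vertices and $2n$ edges. With Lemma~\ref{surface} this gives
\[
\tfrac13c(B)\le b(S)\le b(S\cap SP)\le b(SP)=n+1.\qedhere
\]
\end{proof}

\subsection{Spines of cyclic covers}

Let $P$ be a special spine of $M(A)$ with $n$ vertices, and let $\mathcal T$ be the dual triangulation. An oriented edge $e$ of $\mathcal T$ is a loop, so it has a \emph{winding number} $p_*[e]\in\Z$.

\begin{lemma}\label{edge}
Some edge of $\mathcal T$ with nonzero winding number lies in at least $\min(n,2)$ distinct tetrahedra.
\end{lemma}

\begin{proof}
The edges generate $\pi_1(M(A))$, so some tetrahedron $\Delta$ has an edge with nonzero winding number. This settles the case $n=1$. Lift $\Delta$ to $T^2\times\mathbb R$. The winding numbers of its edges are the differences of the heights of its four vertices. These heights are not all equal, so at least three faces of $\Delta$ contain an edge with nonzero winding number. If $n\ge2$, then at most one pair of faces of $\Delta$ is glued together, since $M(A)$ is connected. So one of those three faces is shared with another tetrahedron.
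\end{proof}

\begin{lemma}\label{cover}
Suppose an edge $e$ of $\mathcal T$ has winding number $w>0$ and lies in $r$ distinct tetrahedra. Then for all $k>w$,
\[
c(M(A^k))\le kn-r(k-w).
\]
\end{lemma}

\begin{proof}
Lift $P$ and $\mathcal T$ to the $k$-fold cyclic cover $M(A^k)$. The lift $P_k$ of $P$ has $kn$ vertices. Its complement consists of $k$ open balls, centered at the vertices $x_i$, $i\in\Z/k$, of the lifted triangulation. The edge $e$ lifts to edges $e_i$ from $x_i$ to $x_{i+w}$.

The edges $e_0,\dots,e_{k-w-1}$ form disjoint simple paths. Extend them to a spanning tree of the 1-skeleton of the lifted triangulation, and delete from $P_k$ the open 2-cells dual to the edges of this tree. This joins the $k$ balls along disks in the pattern of a tree, so the new complement is a single open ball. What remains of $P_k$ is therefore an almost simple spine of $M(A^k)$.

A vertex of $P_k$ on the boundary of a deleted cell loses part of its link and stops being a vertex. This happens whenever the dual tetrahedron contains an edge of the tree. Each of the $r$ tetrahedra containing $e$ has a lift containing $e_0$, and the deck translates of this lift by $0,\dots,k-w-1$ contain $e_0,\dots,e_{k-w-1}$. These $r(k-w)$ tetrahedra are distinct, so at least $r(k-w)$ vertices disappear.
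\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Theorem~\ref{special}, $M(A)$ has a special spine with $n=c(M(A))$ vertices. Put $r=\min(n,2)$. Take an edge given by Lemma~\ref{edge}, oriented so that its winding number $w$ is positive. Let $k>w$ be a multiple of $6=|\SL(2,\Z_2)|$, so that $A^k\equiv I\pmod2$. Since $c(A^k)=k\,c(A)$, Lemmas~\ref{third} and~\ref{cover} give
\[
\tfrac13k\,c(A)-1\ \le\ c(M(A^k))\ \le\ k(n-r)+rw.
\]
Divide by $k$ and let $k\to\infty$ to get $n-r\ge\frac13c(A)$. The right side is positive, so $n>r$, which forces $r=2$. \qed

\section{Towards the exact value}

The factor $\frac13$ appears because Lemma~\ref{third} uses only one color. A deeper result allows all three to be used at once.

For $z\in H_2(M;\Z_2)$, let $\|z\|$ be the minimum of $\sum_i\max(0,-\chi(S_i))$ over closed embedded surfaces representing $z$, where the $S_i$ are the components. Nakamura's preprint \cite{Na} proves the following, extending the atoroidal case treated in \cite{JRT}. If $M$ is prime and $\{0,z_1,z_2,z_3\}$ is a subgroup of rank two in $H_2(M;\Z_2)$, then every triangulation of $M$ has at least $2+\|z_1\|+\|z_2\|+\|z_3\|$ tetrahedra. Only the next theorem depends on this result.

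\begin{theorem}\label{sharp}
If $A$ is non-periodic, then $c(M(A))\ge c(A)+2$.
\end{theorem}

\begin{proof}
Let $B$ be as in \S2. Choose classes of two different nonzero types. Together with their sum, they give one class $z_\lambda$ of each type $\lambda\ne0$.

Consider a surface representing $z_\lambda$. All essential curves that it cuts on a generic fiber are parallel, so each component has type $0$ or $\lambda$, and some component $S$ has type $\lambda$. By Lemma~\ref{surface}, $-\chi(S)=b(S)-2\ge c_\lambda(B)-2$. Hence $\|z_\lambda\|\ge c_\lambda(B)-2$.

Apply Nakamura's inequality to the triangulation dual to a minimal special spine. By \eqref{sum}, it gives $c(M(B))\ge c(B)-4$. Now repeat \S3.3 with this estimate in place of Lemma~\ref{third}.
\end{proof}

\begin{remark}
Together with Anisov's spines, Theorem~\ref{sharp} gives $c(A)+2\le c(M(A))\le c(A)+5$ for non-periodic $A$. The same argument would prove his conjectured value $c(A)+5$ if some minimal one-vertex triangulation of $M(A)$ had an edge with nonzero winding number lying in five distinct tetrahedra. We do not know whether there is always such an edge.
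\end{remark}

\end{document}
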